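# On the Instance-Optimal Sample Complexity of HGR Maximal Correlation Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hirschfeld–Gebelein–Rényi (HGR) maximal correlation functions are the most correlated low-dimensional features of two random variables. We study how many samples are needed to learn them for each individual joint distribution, when the alphabets may be as large as the sample or larger. We construct a single algorithm that uses $(1+o(1))n$ samples and comes within $o(1)$ of the H-score of every $n$-sample algorithm that knows the distribution up to a relabeling of both alphabets. The only assumption is a moment bound on the likelihood ratio. The alphabet sizes, marginals, rank and spectral gaps are arbitrary. We prove that an assumption of this kind is necessary, and that the alternating conditional expectation (ACE) algorithm can need arbitrarily many times the optimal number of samples. The general algorithm is not computationally efficient. For a fixed label alphabet, we give a formula for the optimal score and attain it in linear time. The results extend to semi-supervised learning.

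## I. Introduction

Many learning systems replace two dependent variables by a few real features that retain their dependence. The HGR maximal correlation [1] gives a canonical choice. For $(X,Y)$ with distribution $P$ on finite alphabets $\mathcal X,\mathcal Y$, its $k$-dimensional version is
$$\rho_k(X;Y)=\max_{f,g}\ \mathbb E[f(X)^{\mathrm T}g(Y)],$$
where $f,g$ take values in $\mathbb R^k$ and have zero mean and identity covariance. The maximizers are the *maximal correlation functions*. They are usually estimated by the ACE algorithm [2], and estimates are compared by their H-score [3].

Huang and Xu [4] asked how many samples this task requires for a given $P$. They found the error exponent of ACE, with and without unlabeled data, as the sample size tends to infinity and then the error tends to zero. Their sample bound contains the factor $|\mathcal X||\mathcal Y|$ and applies below an accuracy threshold that depends on $P$. Finite-sample bounds under known marginals appear in [5], [6]. For low-rank distributions, a number of samples linear in the alphabet size suffices [7], [8]. These results concern one algorithm or the worst case of a class. They leave open how well the best algorithm can do on a given $P$, and whether it can be matched without knowing $P$.

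We show that it can be matched, to first order in the number of samples. The benchmark is an algorithm that is told the entire matrix $P$, except for the names of its rows and columns. One algorithm, told only a moment bound, does as well up to $o(1)$ with $o(n)$ additional samples. In this sense, prior knowledge of the rank, the cluster structure or the shape of the marginals has no first-order value.

For a single variable, this type of guarantee goes back to Robbins [9]. It was established for distribution estimation by Valiant and Valiant [10] and by Orlitsky and Suresh [11]; see also [12]. There, all the relevant information about a symbol is essentially in its count. For pairs, the sample is a sparse bipartite graph, and the best feature value at a vertex can depend on the whole graph. The problem contains bipartite community detection at constant degree. For community detection with unknown parameters, Abbe and Sandon [13] obtained the optimal scaling of the accuracy for large degrees. We know of no earlier guarantee of instance optimality when both alphabets are relabeled.

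Our algorithm does not estimate $P$. It builds a list of $e^{o(n)}$ candidate features and selects one on held-out samples. The main work is to show that the list contains a match for every competitor.

Section II defines the benchmark, and Section III develops two tools. Section IV gives the main theorem, convergence rates, an impossibility result and the formula for a fixed label alphabet. Section V treats unlabeled data.

## II. Problem Formulation

Assume that the marginals $P_X,P_Y$ are positive. Let $\mathbb E_\otimes$ denote expectation under their product, and let
$$W(x,y)=\frac{P(x,y)}{P_X(x)P_Y(y)}.$$
The canonical dependence matrix $\tilde{\mathbf B}$ has $(y,x)$ entry $\sqrt{P_X(x)P_Y(y)}\,(W(x,y)-1)$. Its singular values are $\sigma_1(X;Y)\ge\sigma_2(X;Y)\ge\cdots$, padded with zeros. The H-score of $f:\mathcal X\to\mathbb R^k$ and $g:\mathcal Y\to\mathbb R^k$ is
$$H_P(f,g)=\mathbb E_\otimes\big[2(W-1)f^{\mathrm T}g-(f^{\mathrm T}g)^2\big].\tag{1}$$
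Its empirical version is the objective that ACE increases in [4]. By the Eckart–Young theorem, its maximum is $\sum_{i\le k}\sigma_i^2$, attained by suitably scaled maximal correlation functions. The *learning error* is
$$\operatorname{err}_P(f,g)=\sum_{i\le k}\sigma_i^2-H_P(f,g).$$

Let $Z_i=(X_i,Y_i)$ be i.i.d. from $P$.

**Definition 1.** The *pattern* of $Z^n$ is the bipartite multigraph with one unnamed vertex for each observed symbol and an edge numbered $i$ joining $X_i$ to $Y_i$. A *rule* on a pattern assigns a value to each vertex and a default value to each side. Given the sample, a rule defines functions $F=(f,g)$ on the alphabets, with unseen symbols receiving the defaults. A *learner* is a possibly randomized map from patterns to $\mathbb R^k$-valued rules.

A learner may be designed for one particular $P$. The *sample complexity* $n^*(P,\epsilon,\delta)$ is the least $n$ for which some learner has error at most $\epsilon$ with probability at least $1-\delta$.

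For $\Lambda\ge1$ and $j=1,2$, let $\mathcal P_j(\Lambda)$ be the set of distributions, on all finite alphabets, with
$$\mathbb E_P[W^j]\le\Lambda^j .$$
Then $\mathcal P_2(\Lambda)\subseteq\mathcal P_1(\Lambda)$. Since $\mathbb E_PW=1+\sum_i\sigma_i^2$, membership in $\mathcal P_1(\Lambda)$ is a bound on the $\chi^2$-information. Logarithms are natural, and $\|\cdot\|_{\rm TV}$ is the total variation distance.

## III. The Pattern Analyses

A *coloring* is a rule with values in $[q]=\{1,\dots,q\}$. Consider $2n$ samples, and let $G$ be the pattern of the first $n$. For a coloring $F=(f,g)$ of $G$, let $\tau(F)$ be the empirical distribution of $(f(X_i),g(Y_i))$ over the *test samples* $n<i\le2n$. These test samples serve only in the analysis.

A distribution is *$B$-block* if it has the form $u(x)v(y)V(s(x),s'(y))$, with nonnegative factors and with $s,s'$ taking values in $[B]$. For such distributions, a short list reproduces the test performance of every algorithm.

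**Lemma 1.** *For all positive integers $n,q,B,L$, there is a map $\mathcal L_0$ from patterns of length $n$ to lists of at most $(n+1)^{q^2}L$ colorings with the following property. For every $B$-block distribution and every map $A$ from patterns to colorings,*
$$\mathbb P\{\tau(F)\ne\tau(A(G))\text{ for all }F\in\mathcal L_0(G)\}\le\frac{(2n+1)^{q^2+B^2}e^{8B\sqrt n}}{L}.$$

*Proof.* See Appendix A.

The second tool transfers such bounds to other distributions. Partition $\mathcal X$ into *rare*, *light*, *discarded* and *heavy* symbols, denoted $\mathcal X_r,\mathcal X_l,\mathcal X_d,\mathcal X_h$. In a sample of length $t$, an index $i$ is *exceptional* if $x_i$ is discarded, or is rare and occurs more than once, or is light and occurs more than $D$ times. We call the conditional distributions $P(\cdot|x)$ *rows*.

**Lemma 2.** *Let $0<\alpha\le1/2$ and $K,D\ge1$. Suppose that*

1. *$0<P(y|x)\le KP(y|x')$ for all $x,x',y$;*
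2. *$P_X(x)\le\alpha P_X(\mathcal X_r)/t$ for all $x\in\mathcal X_r$;*
3. *$\mathcal X_l$ splits into at most $J$ buckets, on each of which $P_X$ varies by a factor of at most $e^\alpha$.*

*Let $\mathcal E\subseteq(\mathcal X\times\mathcal Y)^t$ be invariant under permutations of $\mathcal X_r$ and of $\mathcal X_l$, and suppose that each member has at most $m_0$ exceptional indices. Put $R=K^D$ and $M=\lceil R^2/\alpha\rceil$.*

*Then there is a distribution $P'$ with $P'_X=P_X$, whose rows are convex combinations of rows of $P$, and whose non-heavy rows take at most $JM+1$ values, such that*
$$P^t(\mathcal E)\le e^{3\alpha t}K^{m_0}\big(e^2(|\mathcal X_l|+1)\big)^{JR}\,(P')^t(\mathcal E).$$

*Proof.* See Appendix B.

The distribution $P'$ depends on $\mathcal E$ and need not be close to $P$.

The counting in Lemma 1 follows the pattern compression argument of [14], and a related count gives competitive property estimators in [15]. Lemma 2 combines Brègman's inequality [16] with random prototypes, as in soft covering [17]. Permanents were used to compare permutation mixtures with product measures in [18].

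## IV. The Supervised Learning

### A. The Sample Complexity for General Distributions

Write $n_\eta=n+\lceil\eta n\rceil$. The following is our main result.

**Theorem 1.** *Fix $k$, $\Lambda\ge1$ and $\eta\in(0,1)$. There are constants $c>0$, $n_0$ and a learner $U$ such that, for all $n\ge n_0$, all $P\in\mathcal P_2(\Lambda)$ and all learners $A$,*
$$\mathbb P\big\{H_P(U(Z^{n_\eta}))<H_P(A(Z^n))-\eta\big\}\le e^{-cn}.\tag{2}$$
*The same holds for all $P\in\mathcal P_1(\Lambda)$ if $A$ takes values in $[-b,b]^k$, with $U,c,n_0$ depending also on $b$.*

The constants do not depend on the alphabets. Letting $\eta$ decrease slowly with $n$ gives the statement in the abstract.

**Corollary 1.** *Let $P\in\mathcal P_2(\Lambda)$.*

*(i) If $n\ge\max\{n^*(P,\epsilon,\delta),n_0\}$, then $U(Z^{n_\eta})$ has error at most $\epsilon+\eta$ with probability at least $1-\delta-e^{-cn}$.*

*(ii) For $n$ large in terms of $k,\Lambda,\eta$,*
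$$\mathbb E_P\operatorname{err}_P(U(Z^{n_\eta}))\le\inf_{\mathcal A}\max_{\pi}\ \mathbb E_{P^\pi}\operatorname{err}_{P^\pi}(\mathcal A(Z^n))+2\eta.$$
*Here $P^\pi$ ranges over the relabelings of both alphabets, and $\mathcal A$ ranges over all algorithms, including those that use the names of symbols.*

*Proof.* Part (i) follows from (2). For (ii), turn $\mathcal A$ into a learner as follows. Name the vertices by uniformly random injections into the alphabets, and run $\mathcal A$. As defaults, use the unweighted averages of its outputs over the unused names.

The score (1) is concave in $f$ and in $g$ separately. By Jensen's inequality on each side, the expected score of this learner is at least that of $\mathcal A$ averaged over $\pi$. Now apply (2), using $H_P\le k$ and the boundedness of the output of $U$ constructed below. ∎

The proof of Theorem 1 rests on the next proposition. For a coloring $F=(f,g)$, let $P_F$ be the distribution of $(f(X),g(Y))$ for a fresh pair $(X,Y)\sim P$.

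**Proposition 1.** *Fix $q,\Lambda$ and $\gamma\in(0,1)$. There are $c>0$ and, for all large $n$, a map $\mathcal L$ from patterns of length $n$ to lists of at most $e^{\gamma n}$ colorings, such that*
$$\mathbb P\Big\{\min_{F\in\mathcal L(G)}\|P_F-P_{A(G)}\|_{\rm TV}>\gamma\Big\}\le e^{-cn}$$
*for every $P\in\mathcal P_1(\Lambda)$ and every possibly randomized map $A$ from patterns to colorings.*

*Proof.* See Appendix C.

Real features reduce to colorings as follows.

**Lemma 3.** *Fix $k,\Lambda$. For $\eta\in(0,1)$, there is a grid $\mathcal C=(\zeta\mathbb Z\cap[-b,b])^k$, with $b\ge1$ and $1/\zeta\ge1$ bounded by polynomials in $1/\eta$, such that the following holds. Every rule $F$ on a pattern of length $n$ determines $O((nb/\zeta)^{2k^2})$ rules with values in $\mathcal C$. For every $P\in\mathcal P_2(\Lambda)$ and every sample with that pattern, one of them has score at least $H_P(F)-\eta/4$.*

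*If instead $b\ge1$ is given and $F$ takes values in $[-b,b]^k$, a single rounded rule suffices for every $P$.*

*Proof.* See Appendix D.

*Proof of Theorem 1.* Use the grid points as colors, so that $q=|\mathcal C|$. For $\mathcal C$-valued rules, $|f^{\mathrm T}g|\le kb^2$. Hence (1) is a function of $P_F$ that is $\ell$-Lipschitz in total variation, with $\ell=14k^2b^4$. Put $u=\eta/(4\ell)$ and $\gamma=\eta u^2$.

The learner $U$ has two steps.

1. Compute the list $\mathcal L(G)$ from the first $n$ samples.
2. Output the member with the largest empirical H-score on the remaining $\lceil\eta n\rceil$ samples.

Enumerate the rules that Lemma 3 derives from $A(G)$. For each $j$, the $j$-th rule is a randomized function of $G$, so Proposition 1 applies to it. There are polynomially many $j$. Except with exponentially small probability, the list therefore contains a rule with score at least $H_P(A(G))-\eta/4-\ell\gamma$.

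By Hoeffding's inequality, the held-out empirical distribution of every listed $F$ is within $u$ of $P_F$, except with probability
$$e^{\gamma n}2^{q^2}e^{-2\eta nu^2}=2^{q^2}e^{-\gamma n}.$$
The selection then loses at most $2\ell u$. The total loss is at most $\eta/4+\ell\gamma+2\ell u\le\eta$. ∎

### B. The Sample Complexity for Nearly Uniform Marginals

For arbitrary marginals, our proof gives a tower-type bound on $n_0$. The bounds are much better when each symbol has a bounded expected count.

**Theorem 2.** *Fix $k$ and $\lambda\ge1$, and suppose that all marginal probabilities are at most $\lambda/n$. For large $n$, (2) holds with right-hand side $e^{-\sqrt n}$ in each of the following cases, where $c>0$ depends only on the fixed parameters.*

- *(a) $\Lambda$ is fixed, $1/\Lambda\le W\le\Lambda$, and $\eta=n^{-c}$.*
- *(b) $\Lambda$ is fixed, $P\in\mathcal P_2(\Lambda)$, and $\eta=e^{-c\sqrt{\log n}}$.*
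- *(c) $\eta$ and $b$ are fixed, $A$ takes values in $[-b,b]^k$, and $P\in\mathcal P_1(n^{c/\log\log n})$.*

*Proof.* See Appendix E.

Case (c) is nearly the limit of what is possible. When the $\chi^2$-information may be a fixed power of $n$, no constant-factor increase in the sample size suffices.

**Theorem 3.** *Let $k=1$. For each $\theta>0$ there is an integer $\lambda$, and for each integer $C\ge1$ there is then an $\eta>0$, such that the following holds for all large $N$ and $n=\lambda N$. For every algorithm $\mathcal A$, there are $P\in\mathcal P_2(n^\theta)$ on $[N]^2$, with marginals at most $2/N$, and a learner $A$ with values in $[-1,1]$, such that*
$$\mathbb EH_P(\mathcal A(Z^{Cn}))\le\mathbb EH_P(A(Z^n))-\eta.$$

*Proof.* See Appendix F.

### C. The Sample Complexity for a Fixed Label Alphabet

When $Y$ is a class label, the optimal score has an explicit form. Let $T_x\in\mathbb Z^{\mathcal Y}$ count the labels observed with $x$ in $Z^n$. For a fresh pair $(X,Y)$, put $T=T_X$ and
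$$h_n(P)=\sum_{i\le k}\sigma_i^2(T;Y),$$
where the law of $(T,Y)$ includes the randomness of $Z^n$.

**Theorem 4.** *Fix $p_0>0$ and $\eta\in(0,1)$. For large $n$, the following hold for all $P$ with $\min_yP_Y(y)\ge p_0$.*

*(i) Every learner using $n$ samples has expected score at most $h_n(P)+\eta$, even if it sees the names of the labels.*

*(ii) A learner that depends only on $k,p_0,\eta$, uses $n_\eta$ samples and performs $O(n)$ operations has expected score at least $h_n(P)-\eta$.*

*Proof.* See Appendix G.

Thus the optimal learning error is, in the sense of this theorem, $\sum_{i\le k}[\sigma_i^2(X;Y)-\sigma_i^2(T;Y)]$. The learner in (ii) pools symbols with similar count vectors and solves the pooled problem, in the spirit of [9], [11].

**Example (ACE is not instance optimal).** Let $X$ be uniform on $[N]$, let $Y=\pm1$, and let $\mathbb E[Y|X=x]=s_x/2$ for balanced signs $s_x$. Take $k=1$, $n=\lambda N$ with $\lambda\ge1$, and $N\to\infty$.

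On observed symbols, the ACE feature is affine in the average label $\bar Y_x$. This average is $s_x/2$ plus centered noise whose average variance is of order $1/\lambda$. Since
$$\operatorname{err}_P(f,g)\ge\tfrac14\min_{a,a'}\mathbb E(s_X-af(X)-a')^2,$$
ACE has error $\Omega(1/\lambda)$. The rule $f(x)=\frac12\operatorname{sign}\bar Y_x$, $g(y)=y$ has expected error at most $e^{-(1-\sqrt3/2)\lambda}$ by the Chernoff bound. For small fixed $\epsilon$, ACE therefore needs $\Omega(N/\epsilon)$ samples, while $U$ needs $O(N\log(1/\epsilon))$.

### D. Remarks on the Scope of the Results

Proposition 1 does not involve the H-score. The selection step therefore gives instance optimality for every continuous objective of $P_F$, such as the mutual information $I(f(X);g(Y))$ used in co-clustering.

The slack $\eta$ in the score is additive. Our results are informative when many symbols have been seen only a few times. They do not refine the exponents of [4], which concern fixed alphabets and vanishing error.

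The list is built by exhaustive enumeration, and we do not obtain an efficient version of Theorem 1. Sparse block models are conjectured to have regimes in which recovery is possible but computationally hard [19], so such a version may not exist.

## V. The Semi-supervised Learning

Suppose that $m$ independent unlabeled samples from $P_X$ are also available. A semi-supervised learner sees the joint pattern of both samples.

**Theorem 5.** *Fix $k,\Lambda,\eta$ and $r>0$. There is a semi-supervised learner $U$ such that (2) holds, for some $c>0$ and all large $n$, for every $P\in\mathcal P_2(\Lambda)$ and every semi-supervised learner $A$, when both also receive the same $m\le rn$ unlabeled samples.*

*Proof.* Assume $m\ge1$ and put $w=n/(n+m)$. Let $\bar P$ be obtained from $P$ by replacing the label with a new symbol $*$ with probability $1-w$. Its likelihood ratio equals $W$ on the original labels and $1$ on $*$. Thus $\bar P\in\mathcal P_2(\Lambda)$, and
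$$H_{\bar P}(f,g)=wH_P(f,g)-(1-w)\,\mathbb E\big(f(X)^{\mathrm T}g(*)\big)^2.\tag{3}$$

Randomly interleave the two samples. This produces $n+m$ samples from $\bar P$ conditioned on containing exactly $m$ stars, an event of probability at least $1/(n+m+1)$. Run the learner of Theorem 1 with accuracy $\eta/(1+r)$. Its held-out samples are obtained by randomly erasing labels from at most $\lceil\eta n\rceil$ new labeled samples.

Let $A_j$ treat the $j$-th label vertex as $*$, run $A$, and give that vertex the value zero. If that vertex does not have degree $m$, let $A_j$ output zero. For the correct $j$, (3) gives $H_{\bar P}(A_j)=wH_P(A)$. By a union bound over $j\le n+m$,
$$wH_P(U)\ge H_{\bar P}(U)\ge wH_P(A)-\eta/(1+r),$$
except with probability $(n+m+1)^2e^{-c(n+m)}$. Finally, $w\ge1/(1+r)$. ∎

When labels are erased independently at a fixed rate, Theorem 4 applies to $\bar P$. By (3), the optimal score is again $\sum_{i\le k}\sigma_i^2(T;Y)$, where $T$ now also counts the unlabeled occurrences of $X$. This gives a large-alphabet objective for the sampling budget problem of [4].

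## Appendix A. Proof of Lemma 1

A *classified pattern* is a pattern of length $2n$ with a class in $[B]$ attached to each vertex. Its *type* consists of the $B\times B$ table of edge counts and the multiset of degrees in each of the $2B$ classes. An integer at most $2n$ has at most $e^{\pi\sqrt{4n/3}}\le e^{4\sqrt n}$ partitions. The number of types is therefore at most
$$S=(2n+1)^{B^2}e^{8B\sqrt n}.$$

Under a $B$-block distribution, the pairs of classes are i.i.d. Given these, the symbols are drawn independently within their classes. Hence classified patterns of the same type are equally likely, and each has probability at most the reciprocal of the number of patterns of its type.

For a pattern $G'$ of length $2n$, let $Q(G')$ be the sum of these reciprocals over all its classifications. Then $Q$ dominates the pattern law of every $B$-block distribution and has total mass at most $S$. For $G$ of length $n$, let $Q(G)$ be the total mass of its extensions.

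Fix $G$ and a possible table $\tau_0$. Each coloring $F$ *covers* those extensions of $G$ on which $\tau(F)=\tau_0$. Choose $L$ colorings in turn, each covering as much new $Q$-mass as possible. The gains are nonincreasing and sum to at most $Q(G)$. Afterwards, no coloring covers more than $Q(G)/L$ of new mass.

Let $\mathcal L_0(G)$ collect these choices over the at most $(n+1)^{q^2}$ tables. Apply the last bound to $A(G)$, and sum over $\tau_0$ and $G$. The probability in the lemma is at most $(n+1)^{q^2}S/L$. ∎

## Appendix B. Proof of Lemma 2

**A permanent bound.** Let $w_u:[N]\to(0,\infty)$ be at most $N$ functions, each varying by a factor of at most $R$, with averages $\bar w_u$. For a uniformly random injection $a$, we claim that
$$\mathbb E_a\prod_uw_u(a_u)\le(e^2N)^R\prod_u\bar w_u.\tag{4}$$

Add constant functions to obtain an $N\times N$ matrix, and scale each row to have maximum $1$. Its row sums satisfy $N/R\le s_u\le N$. Brègman's inequality [16] states that a zero–one matrix with positive row sums $j_u$ has permanent at most $\prod_u(j_u!)^{1/j_u}$.

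Our row $u$ is a convex combination of zero–one rows with at most $j_u=\lceil s_u\rceil$ ones. The permanent is multilinear and $(j!)^{1/j}$ is increasing, so the same bound holds for our matrix. From $j!\le ej(j/e)^j$ and $j_u\le s_ue^{1/s_u}$,
$$(j_u!)^{1/j_u}\le\frac{s_u}{e}(e^2N)^{1/s_u}\le\frac{s_u}{e}(e^2N)^{R/N}.$$
Multiplying over $u$ and dividing by $N!\ge(N/e)^N$ proves (4).

**A random choice of $P'$.** In each bucket, draw $M$ prototypes independently and uniformly. Give each symbol of the bucket the row of one of them, chosen independently and uniformly. Give all rare and discarded symbols the row $\bar r=P(\cdot\mid X\in\mathcal X_r)$, or any row of $P$ if $\mathcal X_r$ is empty. Keep the heavy rows and the marginal $P_X$.

Split $\mathcal E$ into orbits under permutations of $\mathcal X_r$ and of the individual buckets. On an orbit $\omega$, the sequence $y^t$ is fixed, and only the names of the rare and light vertices vary. Thus $P^t(\omega)$ is a product of one factor for each bucket and one for each of the other three sets. Let $Z'_\omega$ be the expectation of $(P')^t(\omega)$ given the prototypes. It factors in the same way.

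**The bucket factors.** Consider a bucket of size $N$. For a vertex $u$ in it, of degree $d_u$, let $w_u(x)$ be the product of $P(y_i|x)$ over the edges $i$ at $u$. Let $\bar w_u$ and $\hat w_u$ be its averages over the bucket and over the prototypes. Put
$$Z_0=\sum_{a\text{ injective}}\prod_uP_X(a_u)^{d_u}.$$
Distinct symbols choose prototypes independently, so the factor in $Z'_\omega$ is exactly $Z_0\prod_u\hat w_u$.

The function $w_u$ varies by a factor of at most $K^{d_u}$. By assumption 3 and (4), the factor in $P^t(\omega)$ is at most
$$Z_0\,e^{\alpha\sum_ud_u}(e^2N)^R\prod_{d_u\le D}\bar w_u\prod_{d_u>D}K^{d_u}\hat w_u.$$

**The other factors.** Heavy symbols contribute equally to both quantities. For an exceptional index at a rare or discarded symbol, use $P(y|x)\le K\bar r(y)$.

Now fix the names of the repeated rare vertices, and sum over the names of those of degree one. Under $P$, dropping injectivity bounds the contribution of such an index $i$ by $P_X(\mathcal X_r)\bar r(y_i)$. Under $P'$, name these vertices one at a time. By assumption 2, each contributes at least $(1-\alpha)P_X(\mathcal X_r)\bar r(y_i)$.

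Since $(1-\alpha)^{-1}\le e^{2\alpha}$, we obtain
$$\frac{P^t(\omega)}{Z'_\omega}\le e^{2\alpha t}K^{m_0}\big(e^2(|\mathcal X_l|+1)\big)^{JR}\prod_{u\text{ light},\ d_u\le D}\frac{\bar w_u}{\hat w_u}.\tag{5}$$

**Averaging.** For a vertex in the last product, $v=\hat w_u/\bar w_u$ has mean $1$, has variance at most $R/M$, and satisfies $v\ge1/R$. Hence
$$\mathbb E\log\frac1v\le\mathbb E\frac1v-1=\mathbb E\frac{(v-1)^2}{v}\le\frac{R^2}{M}\le\alpha.$$
There are at most $t$ such vertices. By concavity of the logarithm,
$$\log\frac{P^t(\mathcal E)}{\sum_\omega Z'_\omega}\le\sum_\omega\frac{P^t(\omega)}{P^t(\mathcal E)}\log\frac{P^t(\omega)}{Z'_\omega}.$$
Take expectations and use (5). For some choice of prototypes, the claimed bound holds with $\sum_\omega Z'_\omega$ in place of $(P')^t(\mathcal E)$. This sum is an average of $(P')^t(\mathcal E)$ over the assignments to prototypes, so some assignment satisfies the bound. ∎

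## Appendix C. Proof of Proposition 1

**Step 1: the list.** Put $t=2n$ and
$$\alpha=(\gamma/12)^2,\quad\kappa=\Lambda/\alpha^2,\quad K=\kappa^6,\quad\beta=\alpha/\log K,\quad\delta_0=\alpha\beta/K,\quad L=\lceil e^{41\alpha n}\rceil.$$
For a *scale* $\lambda\ge1$, define
$$D=\lceil e^2\lambda+\log(1/\beta)\rceil,\qquad J=\lceil\alpha^{-1}\log(K\lambda/\delta_0)\rceil,$$
$$B_0=J\lceil K^{2D}/\alpha\rceil+1,\qquad B=B_0+q\lceil2+2\alpha^{-1}\log K\rceil^{B_0}.$$
Choose $\lambda^+>\lambda$ so large that $h=t/\lambda^+$ satisfies
$$h\le\alpha n/4,\qquad(enqB/h)^{2h}\le e^{\alpha n}.\tag{6}$$
This choice does not depend on $n$. We use the first $\lceil2/\beta\rceil$ scales of the sequence $\lambda_0=1$, $\lambda_{j+1}=\lambda_j^+$.

A *merging* of $G$ selects at most $h$ vertices on each side, divides them into at most $B$ groups on each side, and contracts each group to one vertex. For every scale and every merging $\bar G$, pull the colorings in $\mathcal L_0(\bar G)$ back to $G$, keeping their defaults. These form $\mathcal L(G)$. By (6) and Lemma 1, for large $n$,
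$$|\mathcal L(G)|\le e^{42\alpha n+o(n)}\le e^{43\alpha n}\le e^{\gamma n}.$$

**Step 2: a typical event.** Fix $P$ and $A$. By conditioning on its randomness, we may take $A$ deterministic. The intervals $(\lambda,\lambda^+]$ are disjoint. Hence, for one of the scales, the symbols whose expected count in $t$ samples lies in this interval have mass at most $\beta$ on each side. Fix that scale, and classify symbols by their expected count:

| Expected count | $(0,\delta_0]$ | $(\delta_0,\lambda]$ | $(\lambda,\lambda^+]$ | $>\lambda^+$ |
|---|---|---|---|---|
| Set | rare | light | discarded | heavy |

If the rare symbols on a side have total mass less than $\beta$, move them to the discarded set. Each side has at most $h$ heavy symbols and at most $t/\delta_0$ light symbols.

Let $\mathcal T$ be the event that each side has at most $5\beta t$ exceptional indices, and that at most $\alpha n$ test samples contain a heavy symbol absent from $Z^n$.

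On a given side, an index is exceptional with probability at most $2\beta+\delta_0+(e\lambda/D)^D\le4\beta$. Changing one sample changes the number of exceptional indices by at most $D+1$. By McDiarmid's inequality, this number exceeds $5\beta t$ with probability at most $e^{-2\beta^2t/(D+1)^2}$.

The unseen heavy symbols on one side have mass above $\alpha/4$ with probability at most $2^he^{-\alpha n/4}$. If this happens on neither side, the second requirement fails with probability at most $e^{-\alpha^2n/2}$. Thus $P^t(\mathcal T^c)\le e^{-\Omega(n)}$.

Define
$$\mathcal E=\mathcal T\cap\big\{\|\tau(F)-\tau(A(G))\|_{\rm TV}>\alpha\text{ for all }F\in\mathcal L(G)\big\}.$$
This event is invariant under permutations within each of the four sets, on either side. The sets and the event stay fixed while we change the distribution.

**Step 3: changing the distribution.** Let $W_1$ be $W$ clipped to $[\alpha,\Lambda/\alpha]$, and let $P_1\propto P_XP_YW_1$. The normalizing sum is at most $1+\alpha$, and $W/W_1\le1+\alpha W/\Lambda$. Hence $\mathbb E_P[P/P_1]\le(1+\alpha)^2$. The Cauchy–Schwarz inequality gives
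$$P^t(\mathcal E)^2\le e^{2\alpha t}P_1^t(\mathcal E).\tag{7}$$

Call $P'$ *$a$-flat* if $P'/(P_XP_Y)$ varies by a factor of at most $a$. Then $P'_X/P_X$ varies by a factor of at most $a$, and $P'(y|x)/P_Y(y)\in[1/a,a]$. This has two consequences, each valid on either side.

- Replacing rows by convex combinations of rows, with the marginal kept, gives an $a^3$-flat distribution.
- If $a^2\le K$, the assumptions of Lemma 2 hold. Indeed, rows differ by a factor of at most $a^2$. A rare symbol has at most a fraction $K\delta_0/(t\beta)=\alpha/t$ of the rare mass. The light masses vary by a factor of at most $K\lambda/\delta_0$.

The distribution $P_1$ is $\kappa$-flat. Apply Lemma 2 to its rows to obtain a $\kappa^3$-flat distribution $P_2$. Then apply it to the columns of $P_2$ to obtain $P_3$. Since $K^{5\beta t}=e^{5\alpha t}$, each application costs a factor of at most $e^{8\alpha t+o(n)}$.

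Write $P_3(x,y)=P_{2,X}(x)P_{2,Y}(y)V(x,y)$. The number $V(x,y)$ is a convex combination over $y'$ of
$$P_2(y'|x)/P_{2,Y}(y')\in[1/K,K],$$
with weights depending only on $y$. Therefore $V$ has at most $B_0$ distinct non-heavy rows, as well as at most $B_0$ distinct non-heavy columns.

Round $V$ up to an integer power $V'$ of $e^\alpha$, and let $P_4\propto P_{2,X}P_{2,Y}V'$. Then $P_3\le e^\alpha P_4$. Together with (7), this yields
$$P^t(\mathcal E)^2\le e^{38\alpha n+o(n)}P_4^t(\mathcal E).\tag{8}$$

**Step 4: the heavy symbols.** The distribution $P_4$ may still be arbitrary on pairs of heavy symbols. Fix an assignment $\varphi$ of colors to all heavy symbols. Let $\mathcal E_\varphi$ be the part of $\mathcal E$ on which the functions defined by $A(G)$ agree with $\varphi$. There are at most $q^{2h}\le e^{\alpha n}$ assignments.

Group the heavy symbols $x$ by their color $\varphi(x)$ and the vector $(V'(x,y))_{y\text{ non-heavy}}$. Do the same on the other side. Let $\mu$ replace each heavy symbol by its group, and put $\bar Z_i=\mu(Z_i)$. Under $P_4$, the $\bar Z_i$ are i.i.d. from a $B$-block distribution, with each group as its own class. The pattern $\bar G$ of $\bar Z^n$ is a merging of $G$.

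Given $\bar Z_i$, the law of the heavy coordinates of $Z_i$ depends only on the groups involved. If exactly one coordinate is heavy, this holds because $V'$ is constant on its group against every non-heavy symbol. We may therefore draw in advance, for each $i$, a member of each group and a pair from each pair of groups, using these conditional laws. Call this collection $\xi$. It is independent of $\bar Z^t$, and together they generate $Z^t$.

Let $\nu$ specify, for each group, which vertex of $\bar G$ it is, if any. There are at most $(n+1)^{2B}$ possibilities. The triple $(\bar G,\xi,\nu)$ determines $G$ and its contraction to $\bar G$.

For fixed $\xi,\nu$, define $A_{\xi,\nu}(\bar G)$ by reconstructing $G$, running $A$, and passing the coloring to $\bar G$. Define it arbitrarily if these steps are inconsistent. On $\mathcal E_\varphi$, the functions $A(G)$ are constant on each group. For the true $\nu$, they therefore equal $A_{\xi,\nu}(\bar G)\circ\mu$.

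The pullback of any $\bar F\in\mathcal L_0(\bar G)$ belongs to $\mathcal L(G)$. It agrees with $\bar F\circ\mu$ except at heavy symbols absent from $Z^n$, so on $\mathcal T$ their test tables differ by at most $\alpha$. Consequently, on $\mathcal E_\varphi$, no member of $\mathcal L_0(\bar G)$ has the same test table on $\bar Z^t$ as $A_{\xi,\nu}(\bar G)$, for the true $\nu$.

Apply Lemma 1 conditionally on $\xi$, for each fixed $\nu$. Summing over $\nu$ and $\varphi$ gives
$$P_4^t(\mathcal E)\le e^{\alpha n+o(n)}/L.$$
By (8), $P^t(\mathcal E)\le e^{-\alpha n+o(n)}$.

**Step 5: removing the test samples.** Under $P$, the test samples are independent of $A(G)$ and $\mathcal L(G)$. By Hoeffding's inequality, all these colorings satisfy $\|\tau(F)-P_F\|_{\rm TV}\le5\sqrt\alpha$, except with probability
$$(e^{43\alpha n}+1)\,2^{q^2}e^{-50\alpha n}.$$
Outside this event and $\mathcal T^c\cup\mathcal E$, some listed $F$ satisfies $\|P_F-P_{A(G)}\|_{\rm TV}\le\alpha+10\sqrt\alpha\le\gamma$. ∎

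## Appendix D. Proof of Lemma 3

Take a singular value decomposition $f^{\mathrm T}g=\sum_is_iu_iv_i$ in $L^2(P_XP_Y)$. The $u_i$ and $v_i$ are orthonormal linear combinations of the coordinates of $f$ and $g$, respectively. With $c_i=\operatorname{Cov}(u_i(X),v_i(Y))\in[-1,1]$,
$$H_P(f,g)=\sum_i(2s_ic_i-s_i^2)\le\sum_ic_i^2=H_P\big((u_i)_i,(c_iv_i)_i\big).$$
Thus there are $k\times k$ matrices $\mathbf S,\mathbf S'$ such that $(\mathbf Sf,\mathbf S'g)$ has score at least $H_P(f,g)$, and each coordinate has second moment at most $1$.

Replace each feature vector outside $[-b,b]^k$ by zero. This affects a set of product measure at most $2k/b^2$. The integrand of (1) is at most $(W-1)^2$, and $\mathbb E_\otimes|W-1|^3\le2\Lambda^2$. By Hölder's inequality, the score falls by at most
$$(2\Lambda^2)^{2/3}(2k/b^2)^{1/3}.$$

Next round each coordinate toward zero to a multiple of $\zeta$. The inner product of the features changes by at most $2kb\zeta$. Since $\mathbb E_\otimes|W-1|\le2$, the score changes by at most $2kb\zeta(4+2kb^2)$. Choose $b$, then $\zeta$, so that each loss is at most $\eta/8$. For a bounded rule, only the rounding is needed.

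The matrices depend on $P$ and on the names of the vertices, so we list the outcomes for all matrices. Each of $f,g$ has at most $n+1$ values. The outcome is therefore determined by the position of each of the $2k$ matrix rows relative to $O(nb/\zeta)$ hyperplanes in $\mathbb R^k$. Such an arrangement has $O((nb/\zeta)^k)$ faces, which gives the stated count. ∎

## Appendix E. Proof of Theorem 2

In Appendix C, use the single scale $2\lambda$. No symbol has a larger expected count, so mergings are unnecessary and we may take $B=B_0$. In case (a), omit the clipping and take $\kappa=\max\{\Lambda^2,2\}$.

Suppose that
$$K^D/\alpha\le n^{1/20},\qquad q\le n^{1/20}.\tag{9}$$
Then $D\le\log n$, $J=O(\alpha^{-1}\log n)$ and $B\le n^{1/5}$ for large $n$. All terms written as $o(n)$ in Appendix C are
$$O\big((JK^D+B^2+q^2)\log n+B\sqrt n\big)=O(n^{0.7}).$$
On the other hand, $\alpha n\ge n^{0.95}$ and $\beta^2n/(D+1)^2\ge n^{0.9-o(1)}$. The proofs of Proposition 1 and Theorem 1 therefore apply, with total failure probability at most $e^{-\sqrt n}$.

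In those proofs, $q$ and $1/\alpha$ are bounded by polynomials in $1/\eta$. In case (c), they do not depend on $\Lambda$. Moreover,
$$\log K^D=O\big((\log(1/\alpha)+\log\log K)\log K\big).$$
This is $O(\log(1/\eta))$ in case (a), $O(\log^2(1/\eta))$ in case (b), and $O(\log\Lambda\,\log\log\Lambda)$ in case (c), where $\Lambda=n^{c/\log\log n}$. In each case, (9) holds for small enough $c$. ∎

## Appendix F. Proof of Theorem 3

**The distribution.** We may assume $\theta<1/2$. Put $a=0.01$, choose an integer $\lambda>12/(a\theta)$, and let
$$p=N^{-\theta/2},\qquad\sigma^2=1/(50C\lambda).$$
Draw independent uniform signs $s,s'\in\{\pm1\}^N$. Form $\Gamma\subseteq[N]^2$ by including each $(x,y)$ independently with probability $p(1+\sigma s_xs'_y)$. Let $P$ be uniform on $\Gamma$.

With probability $1-o(1)$, the instance is *good*, in the following sense.

1. Both sign vectors have sum $o(N)$, and all degrees are $(1+o(1))pN$.
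2. The adjacency matrix is within $O(\sqrt N)=o(pN)$, in spectral norm, of its mean given the signs.
3. For every pair $\pi$ of permutations, the set $\Gamma_\pi=\{e\in\Gamma:\pi e\ne e,\ \pi e\in\Gamma\}$ has at most $72p^2N^2$ elements.

The first property follows from Chernoff bounds. The second is the standard norm bound for matrices with independent, bounded, centered entries.

For the third, we use the cycle argument from graph matching [20]. Along the cycles of $\pi$ on $[N]^2$, split the pairs $(e,\pi e)$ with $\pi e\ne e$ into three families of disjoint pairs. The count in each family is dominated by $\mathrm{Bin}(N^2,4p^2)$. It exceeds $24p^2N^2$ with probability at most $2^{-24p^2N^2}=o(N!^{-2})$.

For a good instance, the marginals are $(1+o(1))/N$, we have $W\le2/p\le n^\theta$, and in spectral norm
$$\|\tilde{\mathbf B}-\sigma s's^{\mathrm T}/N\|=o(1).\tag{10}$$

**A learner designed for $P$.** The learner names the vertices injectively so that every observed edge lies in $\Gamma$. It assigns $\sigma s_x$ to the vertex named $x$ on the first side, $s'_y$ to the vertex named $y$ on the second, and zero to unseen symbols. Its naming extends to a pair $\pi$ of permutations of the true symbols.

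The set $\{e:\pi e\ne e\}$ is one of at most $4^N$ sets. Except with probability $4^Ne^{-an/8}=o(1)$, each such set of $P$-mass at least $a$ contains at least $an/2$ samples. For the chosen $\pi$, these samples must lie in $\Gamma_\pi$, which has mass at most $80p$. The probability that some $\Gamma_\pi$ contains that many samples is at most
$$N!^2\,2^n(80p)^{an/2}=o(1).$$
So with probability $1-o(1)$, the misnamed symbols have mass at most $a$ on each side. The unseen symbols on a side have mass at most $a$, except with probability $2^Ne^{-an}=o(1)$. By (10), for large $N$,
$$\mathbb EH_P(A)\ge\sigma^2\big(2(1-4a)^2-1\big)-o(1)\ge0.8\sigma^2.$$

**An algorithm that does not know $P$.** Let $n'=Cn$, and let $\phi$ be the output $f$ of $\mathcal A$ scaled to unit Euclidean norm. If $f=0$, take any unit vector. On good instances, (10) gives
$$H_P(f,g)\le\sigma^2\langle s,\phi\rangle^2/N+o(1).$$

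Let $\Gamma_0$ retain each edge of $\Gamma$ independently with probability $2n'/(pN^2)$. With probability $1-o(1)$, we have $|\Gamma_0|\ge n'$. The sample can then be simulated from $\Gamma_0$ and $|\Gamma|$: generate the repetitions among $n'$ uniform draws from $|\Gamma|$ objects, and fill them in with distinct random edges of $\Gamma_0$. We may run $\mathcal A$ on this simulation at a cost of $o(1)$.

Given the signs, the entries of $\Gamma_0$ are independent Bernoulli variables with means $p'(1\pm\sigma)$, where $p'=2n'/N^2$. Bounding relative entropy by $\chi^2$-divergence gives, for large $N$,
$$I(s;\phi)\le\frac{N^2p'\sigma^2}{1-p'}+\log(N^2+1)\le3n'\sigma^2.$$
For a fixed unit vector $\phi$, we have $\mathbb Ee^{\langle s,\phi\rangle^2/4}\le\sqrt2$. The Donsker–Varadhan inequality now yields
$$\mathbb E\langle s,\phi\rangle^2/N\le12C\lambda\sigma^2+o(1)=0.24+o(1).$$
Hence some good instance has $\mathbb EH_P(\mathcal A)\le0.3\sigma^2$. Take $\eta=\sigma^2/2$. ∎

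## Appendix G. Proof of Theorem 4

Constants may depend on $p_0$. Define $v_x(y)=\sqrt{P_Y(y)}(W(x,y)-1)$, so that $\|v_x\|^2\le1/p_0$. Put
$$v=v_X,\qquad v'=\mathbb E[v\mid T],\qquad\bar v=\mathbb E[v\mid T,Z^n],$$
$$\mathbf M=\mathbb E[v'v'^{\mathrm T}],\qquad\hat{\mathbf M}=\mathbb E[\bar v\bar v^{\mathrm T}\mid Z^n].$$
The sum of the $k$ largest eigenvalues of $\mathbf M$ is $h_n(P)$.

**Part (i).** With $a_x(y)=\sqrt{P_Y(y)}f(x)^{\mathrm T}g(y)$, the score is
$$\sum_xP_X(x)\big(2\langle v_x,a_x\rangle-\|a_x\|^2\big).$$
All $a_x$ lie in a subspace of dimension at most $k$. Let $\Pi$ be the orthogonal projection onto it.

Permuting symbols with equal count vectors changes neither the probability of the sample nor the learner's input. Average over these permutations. A class $S$ of symbols with equal count vectors, on which $\bar v$ has the value $\bar v_S$, then contributes
$$\frac{P_X(S)}{|S|}\sum_{x\in S}\big(2\langle\bar v_S,a_x\rangle-\|a_x\|^2\big)\le P_X(S)\|\Pi\bar v_S\|^2.$$
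The expected score is therefore at most the expected sum of the $k$ largest eigenvalues of $\hat{\mathbf M}$. It remains to show that $\mathbb E\|\hat{\mathbf M}-\mathbf M\|\to0$ uniformly in $P$.

Each of the two matrices equals $\mathbb E[vv^{\mathrm T}]$ minus a residual covariance. Split the residuals according to $T$, and write $|T|$ for the total count. The part $|T|>D$ has expected trace at most $1/(p_0D)$ in both, because $v$ can be estimated to that accuracy from the frequencies $T/|T|$.

For a count vector $z$ with $|z|\le D$, put
$$S_j=\sum_xP_X(x)\,v_x^{\otimes j}\,\mathbf 1\{T_x=z\},\qquad j=0,1,2.$$
Its contribution to the residual of $\hat{\mathbf M}$ is $S_2-S_1S_1^{\mathrm T}/S_0$, read as zero if $S_0=0$. Its contribution for $\mathbf M$ is the same expression in $\mathbb ES_j$. This expression is Lipschitz on the cone $\|S_1\|\le S_0/\sqrt{p_0}$.

A sample at $x$ can affect $S_j$ only if $x$ occurs at most $D$ times among the other samples. The Efron–Stein inequality gives
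$$\mathbb E\|S_j-\mathbb ES_j\|^2=O\Big(n\sum_xP_X(x)^3\,\mathbb P\{\mathrm{Bin}(n-1,P_X(x))\le D\}\Big)=O_D(1/n).$$
There are $O_D(1)$ such vectors $z$. Thus $\mathbb E\|\hat{\mathbf M}-\mathbf M\|=O(1/D)+O_D(n^{-1/2})$, which proves (i).

**Part (ii).** Let the bin of a count vector $z$ be $z$ itself if $|z|\le D$. Otherwise, let it be a separate bin indexed by $z/|z|$ rounded to multiples of $1/D$. The residual bound above gives
$$\sum_{i\le k}\sigma_i^2(\operatorname{bin}(T);Y)\ge h_n(P)-O(1/D).\tag{11}$$

The learner computes the bins from $Z^n$. It then forms the empirical table of $(\operatorname{bin}(T_{X_i}),Y_i)$ on the held-out samples, and maximizes (1) for this table by a singular value decomposition. Empty rows and columns receive the value zero. If an observed label has held-out frequency below $p_0/2$, it outputs zero. The table has bounded size, so the learner performs $O(n)$ operations.

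The resulting kernel $f^{\mathrm T}g$ is bounded by $2/p_0$. The optimal kernel for the law of $(\operatorname{bin}(T),Y)$ is bounded by $1/p_0$, and its expected score is the left-hand side of (11). With probability $1-o(1)$, all labels have held-out frequency at least $p_0/2$, and the empirical and true scores differ by $o(1)$ uniformly over such bounded kernels. The learner's expected score is therefore at least $h_n(P)-O(1/D)-o(1)$. Choose $D$ large in terms of $\eta$ and $p_0$. ∎
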